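\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm,a4paper]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{Serrin-type symmetry in $\mathbb H^n$ without a P function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gao, Jia and Yan that the overdetermined problem for $\sigma_k(D^2u-uI)=C_n^k$ in hyperbolic space is solvable only on geodesic balls. We test one divergence identity, which produces no boundary term, against two vector fields, and conclude by MacLaurin's inequalities. No P function, elliptic theory or boundary curvature is needed.
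\end{abstract}

\maketitle

\section{Introduction}

Serrin \cite{Serrin} showed, by moving planes, that a bounded $C^2$ domain of $\mathbb R^n$ is a ball if it carries a solution of $\Delta u=n$ with zero boundary value and constant normal derivative. Weinberger \cite{Weinberger} found a second proof, which plays a pointwise bound for the P function $|Du|^2-2u$ against a Rellich-Pohozaev identity.

For the Hessian equation $\sigma_k(D^2u)=C_n^k$ in $\mathbb R^n$, the corresponding theorem is due to Brandolini, Nitsch, Salani and Trombetti \cite{BNST}. Their proof is integral: it combines a Pohozaev identity, curvature integrals over the boundary and Newton's inequalities. See \cite{WB} for moving planes and \cite{GMPP,LL} for recent developments. In space forms, the Laplacian was treated by moving planes in \cite{KP,Molzon} and by P functions in \cite{CV,QX2017}.

Let $\Omega$ be a bounded domain (a connected open set) in the hyperbolic space $\mathbb H^n$ of curvature $-1$, with unit outer normal $\gamma$. With $C_n^k=\binom nk$, consider the problem
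\begin{equation}\label{pb}
\begin{cases}
\sigma_k(D^2u-uI)=C_n^k&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,\\
u_\gamma=c_0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
The purpose of this note is to give a simpler proof of the following result of Gao, Jia and Yan.

\begin{theorem}[\cite{GJY}]\label{main}
Let $1\le k\le n$, let $c_0>0$, and let $\Omega\subset\mathbb H^n$ be a bounded $C^2$ domain. If $u\in C^3(\Omega)\cap C^2(\overline\Omega)$ solves \eqref{pb}, then $\Omega$ is a geodesic ball $B_R(x_0)$ and $u$ is radial. More precisely, $\tanh R=c_0$ and
\[
u(x)=\frac{\cosh d(x_0,x)}{\cosh R}-1.
\]
\end{theorem}

The proof in \cite{GJY} follows Weinberger's scheme and has two parts. First, the linearized operator is elliptic and $|Du|^2-u^2-2u$ is a subsolution, so the maximum principle bounds this function by $c_0^2$. Second, a Rellich-Pohozaev identity is derived, and its boundary term is evaluated by curvature and Minkowski formulas. The extensions by Gao, Jia and Zhang \cite{GJZ}, Gao, Ma and Yang \cite{GMY} and Cheng and Han \cite{CH} keep both parts, except that star-shaped domains can be handled with a second auxiliary function in place of the identity. In \cite{CH} the boundary terms are evaluated by the divergence theorem alone.

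Here the first part disappears, and the second reduces to the one-line computation \eqref{key} for a tensor that vanishes on $\partial\Omega$. The equation is never differentiated, and the only use of extrema is the second derivative test for $u$ itself. What makes the gradient bound unnecessary is the weight $w$ in \eqref{weight}, which is positive for every function $u$.

The idea of using integral identities alone, together with the inequalities for $\sigma_1$, $\sigma_{k-1}$ and $\sigma_{k+1}$, comes from the Euclidean proof in \cite{BNST}; see also the deficit identity in \cite{LL}. The field $\xi$ in \eqref{def} is familiar from weighted Reilly formulas such as \cite{QX2015}. The weight $w$ was suggested by the Minkowski formula of Wang and Xia \cite{WX} for free boundary hypersurfaces in a ball. Lemma \ref{adm} and the final integration along geodesics are standard and appear in similar form in \cite{CH,GMY}; we include their proofs.

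Section 2 recalls the classical facts on symmetric functions that we use. Section 3 contains the identity and the proof of Theorem \ref{main}.

\section{Preliminary}

\subsection{Elementary symmetric functions}
For a real symmetric $n\times n$ matrix $A=(a_{il})$, let $\sigma_j=\sigma_j(A)$ be the $j$-th elementary symmetric function of its eigenvalues, and put $E_j=\sigma_j/C_n^j$ for $0\le j\le n$. Thus $\sigma_0=E_0=1$. For $j=-1$ and $j=n+1$ we set $\sigma_j=E_j=0$. Let
\[
\Gamma_l=\{A:\ E_1>0,\dots,E_l>0\},\qquad 1\le l\le n.
\]
Newton's inequalities $E_{j-1}E_{j+1}\le E_j^2$ hold for all real eigenvalues \cite[Theorem 51]{HLP}. On $\Gamma_l$ they say that the ratios $E_j/E_{j-1}$, $1\le j\le l$, are nonincreasing. Taking geometric means gives MacLaurin's inequalities
\begin{equation}\label{mac}
E_1\ge E_2^{1/2}\ge\dots\ge E_l^{1/l}\qquad\text{on }\Gamma_l.
\end{equation}

The Newton tensors are the symmetric matrices $T_j=(\partial\sigma_j/\partial a_{il})$, $0\le j\le n+1$; in particular $T_0=T_{n+1}=0$. Diagonalizing $A$ gives the usual identities (see \cite{Reilly})
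\begin{equation}\label{newton}
T_jA+T_{j+1}=\sigma_jI\quad(j\le n),\qquad
\tr T_j=(n-j+1)\sigma_{j-1},\qquad
\tr(T_jA)=j\sigma_j.
\end{equation}

\subsection{Hessian operators in hyperbolic space}
We write $D$ for the covariant derivative and a dot for the metric. We compute in orthonormal frames and sum over repeated tensor indices. Fix any point $o\in\mathbb H^n$ and put $V=\cosh d(o,\cdot)$. Then
\begin{equation}\label{V}
D^2V=VI,\qquad |DV|<V.
\end{equation}
From now on $A=D^2u-uI$, and $\sigma_j$, $E_j$, $T_j$ are evaluated at $A$. The next fact goes back to Reilly \cite{Reilly}.

\begin{proposition}\label{divfree}
If $u\in C^3(\Omega)$, then $\dv T_j=0$ for $0\le j\le n+1$.
\end{proposition}

\begin{proof}
The Ricci identity $u_{ils}-u_{isl}=u_s\delta_{il}-u_l\delta_{is}$ says that $D_sA_{il}$ is symmetric in all three indices. We have $T_0=0$. If $\dv T_j=0$, then
\[
D_i(T_jA)_{is}=(T_j)_{il}D_iA_{ls}=(T_j)_{il}D_sA_{il}=D_s\sigma_j,
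\]
so $T_{j+1}=\sigma_jI-T_jA$ is divergence free as well.
\end{proof}

\section{Overdetermined problem in $\mathbb H^n$}

Throughout this section $u$ and $\Omega$ are as in Theorem \ref{main}, so $E_k=1$. All integrals are over $\Omega$ with respect to the hyperbolic volume. We begin with the signs.

\begin{lemma}\label{adm}
In $\Omega$ we have $A\in\Gamma_k$, $E_j\ge1$ for $0\le j\le k$, $E_{k+1}\le1$, and $u<0$.
\end{lemma}

\begin{proof}
Since $u_\gamma>0$, the function $u$ has a negative minimum at some $x_0\in\Omega$, and $A$ is positive definite there. So the open set $\{x\in\Omega:A\in\Gamma_k\}$ is nonempty. By \eqref{mac} it equals $\{x\in\Omega:E_1,\dots,E_k\ge1\}$, which is closed in $\Omega$. Hence it is all of $\Omega$. Wherever $E_{k+1}>0$ we have $A\in\Gamma_{k+1}$, and \eqref{mac} gives $E_{k+1}\le1$. Finally, if $u\ge0$ somewhere in $\Omega$, then $u$ has a nonnegative interior maximum. At that point $A\le0$, contrary to $E_1\ge1$.
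\end{proof}

Now define
\begin{equation}\label{def}
Q=\tfrac12\big(c_0^2+u^2-|Du|^2\big),\qquad \xi=V\,Du-u\,DV.
\end{equation}
Both $u$ and $Q$ vanish on $\partial\Omega$. The next lemma uses only this, and not the equation.

\begin{lemma}\label{ident}
For $0\le j\le n$,
\begin{align}
\int E_j\,Du\cdot DV&=j\int E_{j-1}QV+(n-j)\int E_j(-u)V,\label{I}\\
\int E_j\,Du\cdot\xi&=j\int E_jQV+(n-j)\int E_{j+1}(-u)V.\label{II}
\end{align}
\end{lemma}

\begin{proof}
The symmetric tensor $S=QT_j-uT_{j+1}$ vanishes on $\partial\Omega$. Since $DQ=-A\,Du$, Proposition \ref{divfree} and \eqref{newton} give
\begin{equation}\label{key}
\dv S=-(T_jA+T_{j+1})Du=-\sigma_j\,Du.
\end{equation}
Therefore, for every vector field $X\in C^1(\overline\Omega)$,
\[
\int\sigma_j\,Du\cdot X=\int S_{il}D_lX_i.
\]
(Apply the divergence theorem to $SX$ on $\{d(\cdot,\partial\Omega)>\varepsilon\}\cap\Omega$ and let $\varepsilon\to0$. The flux tends to zero because $S$ is continuous on $\overline\Omega$ and vanishes on $\partial\Omega$.)

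For $X=DV$ we have $D_lX_i=V\delta_{il}$, so by \eqref{newton} the integrand on the right is
\[
V\tr S=(n-j+1)\sigma_{j-1}QV-(n-j)\sigma_juV.
\]
For $X=\xi$ we have $D_lX_i=VA_{il}+(u_iV_l-u_lV_i)$. The last term is antisymmetric, so the integrand is
\[
V\tr(SA)=j\sigma_jQV-(j+1)\sigma_{j+1}uV.
\]
Dividing by $C_n^j$ gives \eqref{I} and \eqref{II}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $m=\int(-u)V$ and $w=Du\cdot\xi+QV$. Since $|DV|<V$,
\begin{equation}\label{weight}
w=\tfrac12V\big(c_0^2+u^2+|Du|^2\big)-u\,Du\cdot DV\ge\tfrac12c_0^2V>0.
\end{equation}
We compute $\int E_{k-1}w$ and $\int w$. As $E_0=E_k=1$, the cases $j=0$ and $j=k$ of \eqref{I} have the same left side. Hence
\begin{equation}\label{poho}
\int E_{k-1}QV=m,
\end{equation}
and \eqref{II} with $j=k-1$ yields
\begin{equation}\label{first}
\int E_{k-1}w=k\int E_{k-1}QV+(n-k+1)m=(n+1)m.
\end{equation}
Next, the cases $j=0$ and $j=k$ of \eqref{II} read
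\[
\int Du\cdot\xi=n\int E_1(-u)V,\qquad
k\int QV=\int Du\cdot\xi-(n-k)\int E_{k+1}(-u)V.
\]
Together they give
\begin{equation}\label{second}
k\int w=\int\big[(k+1)nE_1-(n-k)E_{k+1}\big](-u)V.
\end{equation}
Since $(k+1)n-(n-k)=k(n+1)$, it follows from \eqref{first} and \eqref{second} that
\[
k\int(E_{k-1}-1)\,w+\int\big[(k+1)n(E_1-1)+(n-k)(1-E_{k+1})\big](-u)V=0.
\]
By Lemma \ref{adm} and \eqref{weight}, every term is nonnegative. As $(-u)V>0$, we conclude that $E_1=1$ and $(n-k)(1-E_{k+1})=0$ in $\Omega$.

If $n=1$, this already says that $A=I$. If $n\ge2$, then also $E_2=1$: for $k=1$ this is the second equality, and for $k\ge2$ it follows from \eqref{mac} and $E_1=E_k=1$. Thus
\[
|A-I|^2=\sigma_1^2-2\sigma_2-2\sigma_1+n=n^2-n(n-1)-2n+n=0.
\]

We have shown that $f=1+u$ satisfies $D^2f=fI$. Let $x_0$ be a minimum point of $u$, and put $r=d(x_0,\cdot)$ and $R=d(x_0,\partial\Omega)$. Along each unit speed geodesic from $x_0$ we have $f''=f$ and $f'(0)=0$, so $f=f(x_0)\cosh r$ on $\overline{B_R(x_0)}$. This closed ball touches $\partial\Omega$, where $f=1$. Hence $u=\cosh r/\cosh R-1$ on it. In particular $u=0$ on $\partial B_R(x_0)$, so this sphere does not meet $\Omega$, where $u<0$. Since $\Omega$ is connected, $\Omega=B_R(x_0)$, and $c_0=u_\gamma=\tanh R$.
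\end{proof}

\begin{remark}
Formula \eqref{poho} is the identity reached in \cite{GJY} from the Rellich-Pohozaev and Minkowski formulas. There it is paired with the P function estimate, which in our notation is $Q\ge-u$. The proof above needs no information on the sign of $Q$.
\end{remark}

\begin{remark}
The same argument proves the Euclidean theorem of \cite{BNST}. Take $A=D^2u$, $Q=\frac12(c_0^2-|Du|^2)$, $V=1$ and $\xi=Du$, and replace $DV$ in \eqref{I} by the position vector. Then $w=\frac12(c_0^2+|Du|^2)$. In Lemma \ref{adm}, $A(x_0)\in\Gamma_k$ because $A(x_0)\ge0$ and $\sigma_k>0$. The conclusion $D^2u=I$ gives $u=\frac12(|x-x_0|^2-c_0^2)$ and $\Omega=B_{c_0}(x_0)$.
\end{remark}

\end{document}
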